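\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\av}{\mathsf M}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\E}{\mathbb E}

\title{Splitting of the Confinement Transition in $\mathbb Z_2$ Lattice Gauge Theory Coupled to Many Fermion Flavours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-dimensional $\mathbb Z_2$ gauge theory coupled to $N$ flavours of fermions at half-filling. The electric field has strength $\lambda N$, so that it competes with the hopping on equal terms. For $N$ large and $0<\lambda\le 3/5$ we prove deconfinement: the vison mass is of order at least $N$, uniformly in the volume. For $\lambda_c<\lambda\le3/5$, with an explicit $\lambda_c\simeq0.579$, we also prove that translation symmetry is spontaneously broken. Symmetry breaking therefore sets in strictly before confinement, and the phase diagram contains a deconfined valence bond solid. For $\lambda\ge2$ the vison mass per flavour vanishes as $N\to\infty$. The proof uses reflection positivity in space-time, a rigidity theorem for static gauge fields, and the analysis of a variational problem in four variables.
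\end{abstract}

\tableofcontents

\section{Introduction}

Half-filled fermions on the square lattice have lowest energy when every plaquette carries flux $\pi$. This is Lieb's theorem \cite{Lieb}, see also \cite{MN}. In that background the fermions form a Dirac semimetal. Suppose now that the flux belongs to a quantum $\mathbb Z_2$ gauge field, with Hamiltonian
\begin{equation}\label{eq:H}
H=-\lambda N\sum_b X_b-\sum_b Z_bK_b\;,\qquad K_{\{x,y\}}=\sum_{\alpha=1}^N\big(c^*_{x,\alpha}c_{y,\alpha}+c^*_{y,\alpha}c_{x,\alpha}\big)\;.
\end{equation}
Here $X_b,Z_b$ are Pauli matrices on the bonds, and the states satisfy Gauss' law. The electric term creates and moves the defects of the $\pi$-flux background, called visons. We ask how the $\pi$-flux phase ends when $\lambda$ increases.

Two things are expected to happen. The visons should condense, which confines the fermions, and a symmetry should break, which removes the Dirac points. In the conventional picture the symmetry breaks first, and there is an intermediate phase that is both ordered and deconfined \cite{SF1,GASVW}. Simulations with few flavours suggest otherwise. For $N=2,3$ they show the semimetal passing into an ordered, confined phase \cite{AG,GRV}, and for $N=2$ the work \cite{GASVW} finds a single continuous transition at which both phenomena occur.

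The rigorous results known to us concern a static gauge field. Goller and Porta \cite{GP} proved that at zero electric field the $\pi$-flux phase survives a competing plaquette term, by showing that each defect costs a positive energy. Bachmann, Goller and Porta \cite{BGP1,BGP2} then obtained topological order and anyons for gapped fermions, again with conserved fluxes. These works do not reach the question above, because the transition takes place when the electric and hopping energies are comparable.

Here we answer the question for large, finite $N$: the transition splits. We prove that the vison mass is positive for all $0<\lambda\le3/5$, and that the electric field has dimer long-range order for $\lambda_c<\lambda\le 3/5$, where $\lambda_c<3/5$ is explicit. This regime is far from the static one: in the variational solution at $\lambda_c$, the expectation of $X_b$ is about $0.77$. The Hamiltonian has no plaquette term and no direct interaction between fermions, so both effects are generated dynamically.

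The proof starts from the path integral in the $Z$ basis. The spins flip at a rate of order $N$, and the fermions only feel their averages over short time intervals. These averages obey a large deviation bound with speed $N$. A determinant inequality reduces the corresponding variational problem to four variables, and its case of equality shows that the optimal configurations are rigid. We do not solve the reduced problem completely. We prove by second variation that, in the relevant range, its optimizers have no vanishing bond and select a direction of dimerization. Chessboard estimates turn this information into bounds on vison lines and domain walls.

Several ingredients have precedents. Static distortions were reduced to periodic ones by reflection positivity in \cite{LN,FL}. The competition between flux, dimer and box states at $N=\infty$ goes back to \cite{AM,DK}. Chessboard estimates \cite{FILS} were used to justify mean-field predictions in \cite{BCC}, and to bound the energy of static visons in \cite{GP}. Our reflection positivity lemma combines the arguments of \cite{OS,Lieb,JP}. Our definition of the vison mass adapts 't Hooft's twisted boundary conditions \cite{tH}, in the spirit of \cite{SF2,CSU}.

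Section \ref{sec:model} contains the definitions and the results, Theorem \ref{thm:main} and Proposition \ref{prp:ends}. Section \ref{sec:RP} develops the estimates, first for static and then for quantum gauge fields. The results are deduced in Sections \ref{sec:main} and \ref{sec:ends}. The variational problem is treated in Appendix \ref{app}.

\section{The model}\label{sec:model}

\subsection{The Hamiltonian and the Gibbs state}

Let $\Gamma=\mathbb Z^2/L\mathbb Z^2$. Throughout, $L\in8\mathbb N$, $N\in4\mathbb N$, $\lambda>0$ and $\varepsilon=\lambda N$. We write $(x,\mu)$ for the bond $\{x,x+e_\mu\}$. Each bond carries a qubit, and each site carries $N$ fermionic modes with total number $n_x$. The Hamiltonian \eqref{eq:H} commutes with the operators
\[
Q_x=(-1)^{n_x}\prod_{b\ni x}X_b\;,
\]
and the physical Hilbert space is the range of $\Pi=\prod_x(1+Q_x)/2$. We set
\[
\cZ=\Tr\Pi e^{-\beta H}\;,\qquad\langle A\rangle_\beta=\cZ^{-1}\Tr \Pi Ae^{-\beta H}\;.
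\]
The value $\beta=\infty$ denotes the limit at fixed $L$, and $E$ is the physical ground state energy. Dimerization is detected by the gauge invariant observables
\[
O_\mu=\frac1{|\Gamma|}\sum_{x}(-1)^{x_\mu}X_{x,\mu}\;,\qquad\mu=1,2\;.
\]
The translation by $e_\mu$ is a symmetry of $H$ and reverses the sign of $O_\mu$. Constants may depend on $\lambda$, but never on $N,L,\beta$.

\subsection{The vison mass}\label{sec:twist}

Dynamical fermions screen external charges, so Wilson loops do not distinguish the phases. We use instead a boundary condition that traps a vison. Group the flavours in $N/2$ doublets, and let $\tau^1,\tau^3$ be the two real Pauli matrices acting on each doublet. Define $H^\tw$ by replacing $K_b$ with $c_x^*\tau_bc_y+\mathrm{h.c.}$, where:
\begin{itemize}
\item $\tau_b=\tau^1$ on the horizontal bonds from $x_1=L-1$ to $x_1=0$;
\item $\tau_b=\tau^3$ on the vertical bonds from $x_2=L-1$ to $x_2=0$;
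\item $\tau_b=1$ on all other bonds.
\end{itemize}
The product of the $\tau_b$ around a plaquette is $1$, except at the crossing of the two seams, where it is $-1$. The \emph{twisted flux} of a sign configuration through a plaquette is the product of the four signs, multiplied by $-1$ at the crossing. The ordinary fluxes have product $1$ and $|\Gamma|$ is even. Hence the number of visons, that is of plaquettes with twisted flux $+1$, is odd.

The position of the seams is immaterial. Rotating the flavours by $\tau^1$ on the column $x_1=0$ moves the first seam by one step. It also changes the sign of the hopping on one vertical bond $b$, which is undone by conjugating with $X_b$. The second seam moves in the same way. These unitaries commute with Gauss' law and preserve the twisted fluxes. In particular, $H^\tw$ is locally equivalent to $H$ everywhere.

Let $\cZ^\tw$ and $E^\tw$ be the physical partition function and ground state energy of $H^\tw$. The \emph{vison mass} is
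\[
\Delta_{N,L}=E^\tw-E\;.
\]

\subsection{Results}

Let $\av$ denote the average over $k\in[0,2\pi]^2$, and define
\begin{equation}\label{eq:lc}
I_\pm=\av\Big[\Big(1+\frac{\cos k_1+\cos k_2}2\Big)^{\pm1/2}\Big]\;,\qquad\lambda_c=\sqrt{\frac{I_+^3}{8(I_--I_+)}}\;.
\end{equation}
Numerically $\lambda_c\simeq0.579$. We prove in Appendix \ref{app} that $\lambda_c<3/5$.

\begin{theorem}[Symmetry breaking precedes confinement]\label{thm:main}
Let $0<\lambda\le3/5$. There are $c,N_0,L_0,\beta_0>0$ such that the following holds for $N\ge N_0$ and $L\ge L_0$.
\begin{itemize}
\item[(a)] The visons are massive: $\Delta_{N,L}\ge cN$.
\item[(b)] If $\lambda>\lambda_c$, there is dimer long-range order:
\[
\langle O_1^2+O_2^2\rangle_\beta\ge c\qquad\text{for all }\beta\in[\beta_0,\infty]\;.
\]
\end{itemize}
\end{theorem}

The next proposition locates this phase between a symmetric regime and a confining one.

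\begin{proposition}[Weak and strong electric fields]\label{prp:ends}
\leavevmode
\begin{itemize}
\item[(a)] There is $\lambda_0>0$ such that, for $0<\lambda\le\lambda_0$,
\[
\lim_{N\to\infty}\limsup_{L\to\infty}\langle O_1^2+O_2^2\rangle_\infty=0\;.
\]
\item[(b)] For $\lambda\ge2$ and every $L$, $\ \lim_{N\to\infty}\Delta_{N,L}/N=0$.
\end{itemize}
\end{proposition}

\begin{remark}
\leavevmode
\begin{itemize}
\item[(i)] Theorem \ref{thm:main} holds at fixed $N$, uniformly in the volume. We do not estimate $N_0$, and the theorem does not conflict with the simulations for $N=2,3$.
\item[(ii)] The energy in part (a) is due to the vison, and not to a stiffness against flavour rotations. A twist that traps no vison has vanishing cost per flavour, see Remark \ref{rem:stiff}. Moreover, the proof shows that in the untwisted theory a vison world line of length $\ell$ through a given plaquette has probability at most $e^{-cN\ell}$.
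\item[(iii)] Proposition \ref{prp:ends} concerns the limit $N\to\infty$ only. We do not prove that the dimer order or the vison mass vanish exactly at finite $N$. We also leave open whether the dimerization begins exactly at $\lambda_c$, and what happens for $3/5<\lambda<2$.
\end{itemize}
\end{remark}

\section{Reflection positivity and chessboard estimates}\label{sec:RP}

\subsection{Static gauge fields}

Let $\phi=(\phi_b)$ be a configuration with values in $[-1,1]$. Let $h(\phi)$ be the symmetric matrix on $\ell^2(\Gamma)$ with entries $\phi_b$ on the bonds and zero elsewhere. Put $w(u)=\sqrt{1-u^2}$ and
\[
\cF(\phi)=\tfrac12\Tr|h(\phi)|+\lambda\sum_bw(\phi_b)\;.
\]
Take each qubit in the state with $\langle Z_b\rangle=\phi_b$, $\langle X_b\rangle=w(\phi_b)$, and each flavour in the ground state of $-h(\phi)$. This product state has energy $-N\cF(\phi)$.

The \emph{star} of $\phi$ at $x$ is the list $s(x)=(a,a',b,b')$ of the moduli of $\phi$ on the two horizontal and the two vertical bonds at $x$. For $s\in[0,1]^4$ define
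\begin{equation}\label{eq:f}
\begin{split}
Y_s(k)&=\tfrac14|a+a'e^{ik_1}|^2+\tfrac14|b+b'e^{ik_2}|^2\;,\\
f(s)&=\av\sqrt{Y_s}+\tfrac\lambda2\big(w(a)+w(a')+w(b)+w(b')\big)\;.
\end{split}
\end{equation}
Let $\av_L$ be the average over $k_i\in\frac{4\pi}L(\mathbb Z+\frac12)$ modulo $2\pi$, and let $f_L$ be defined with $\av_L$ in place of $\av$. Then $f_L\to f$ uniformly. We write $f^*$ and $f_L^*$ for the maxima, and $\mathfrak M$ for the set of maximizers of $f$.

Let $\phi^s$ be the configuration whose moduli alternate between $a,a'$ along each row and between $b,b'$ along each column, and agree on opposite sides of each plaquette. Its signs are chosen with flux $\pi$ in every plaquette and product $-1$ around both cycles of the torus. The horizontal and vertical parts of $h(\phi^s)$ anticommute. Hence $h(\phi^s)^2$ has eigenvalues $4Y_s(k)$, with $k$ as above, and $\cF(\phi^s)=|\Gamma|f_L(s)$.

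\begin{lemma}\label{lem:static}
For all $\phi$ and $\omega>0$,
\begin{equation}\label{eq:det}
\log\det\big(1+h(\phi)^2/\omega^2\big)\le\sum_x\av_L\log\big(1+4Y_{s(x)}/\omega^2\big)\;.
\end{equation}
Consequently $\cF(\phi)\le\sum_xf_L(s(x))$.
\end{lemma}

\begin{proof}
Cut the torus in two halves along two lines that bisect bonds. After a gauge transformation, $\phi_b\ge0$ on the cut bonds. Identifying the halves by reflection,
\[
h=\begin{pmatrix}h_l&V\\V&h_r\end{pmatrix},\qquad V\ge0\text{ diagonal}.
\]
With $A_\sharp=V^{1/2}(h_\sharp+i\omega)^{-1}V^{1/2}$ for $\sharp=l,r$, we have
\[
\det(h+i\omega)=\det(h_l+i\omega)\det(h_r+i\omega)\det(1-A_lA_r)\;.
\]
The Cauchy--Binet formula and the Cauchy--Schwarz inequality give
\[
|\det(1-A_lA_r)|^2\le\det(1+A_lA_l^*)\det(1+A_r^*A_r)\;.
\]
Let $\phi^l$ be obtained by replacing $h_r$ with $-h_l$, and $\phi^r$ by replacing $h_l$ with $-h_r$. For $\phi^l$ one has $A_r=-A_l^*$, and similarly for $\phi^r$. Therefore the difference $R(\phi)$ between the left and right sides of \eqref{eq:det} satisfies
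\[
2R(\phi)\le R(\phi^l)+R(\phi^r)\;.
\]
So reflections map maximizers of $R$ to maximizers.

We assign a sign also to vanishing entries. Say that two adjacent columns match if their stars are mirror images and the plaquettes between them have flux $\pi$. The columns on the two sides of the cut match in $\phi^l$ and $\phi^r$. Reflecting at the end of a run of matching columns doubles the run. Starting from a maximizer, we thus reach one in which all columns match. We repeat the procedure with the rows, which preserves this property. A reflection sets the product of the signs along a cycle crossing the cut to $(-1)^{L/2-1}=-1$, and does not change it along the cycles parallel to the cut. The final configuration is therefore gauge equivalent to some $\phi^s$, for which $R=0$. This proves \eqref{eq:det}.

The last claim follows from $|u|=\pi^{-1}\int_0^\infty\log(1+u^2/\omega^2)\,d\omega$.
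\end{proof}

\subsection{Analysis of the optimal configurations}

The following facts are proved in Appendix \ref{app}.

\begin{proposition}\label{prp:var}
\leavevmode
\begin{itemize}
\item[(i)] If $\lambda\le3/5$, all entries of every $s\in\mathfrak M$ are positive.
\item[(ii)] If $\lambda_c<\lambda\le3/5$, then $|a-a'|\ne|b-b'|$ for every $s\in\mathfrak M$.
\item[(iii)] If $\lambda$ is small enough, $\mathfrak M$ consists of one point $(u,u,u,u)$.
\item[(iv)] If $\lambda\ge2$, every maximizer of $f_L$ satisfies $aa'=bb'=0$.
\end{itemize}
\end{proposition}

Let $\lambda\le3/5$. By (i) and compactness, the entries of the points of $\mathfrak M$ are bounded below by some $\phi_0>0$. A configuration on $\mathbb Z^2$ is \emph{perfect} if it has flux $\pi$ in every plaquette, $|\phi_{x,\mu}|$ depends only on $\mu$ and on the parity of $x_\mu$, and its stars are in $\mathfrak M$.

A \emph{block} is a square of $4\times4$ sites, with its $24$ internal bonds. Fix $0<\eta<\phi_0/2$. A block is \emph{regular} for $\phi$ if, on its bonds, $\phi$ differs by less than $\eta$ from some perfect configuration. Regularity depends only on the moduli of $\phi$ and on the fluxes of its signs. It is invariant under gauge transformations and reflections.

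\begin{lemma}[Rigidity]\label{lem:rigid}
Let $\lambda\le3/5$. There are $c_0,L_0>0$, depending on $\eta$, such that for $L\ge L_0$ every $\phi$ with at least $|\Gamma|/32$ irregular blocks satisfies $\cF(\phi)\le|\Gamma|(f^*-c_0)$.
\end{lemma}

\begin{proof}
Otherwise there are configurations with $L\to\infty$, with that many irregular blocks, and with $\cF/|\Gamma|\to f^*$. Along a subsequence, their averages over translations converge to a translation invariant probability measure on configurations of $\mathbb Z^2$. We denote its expectation by $\mathsf E$. Irregularity is a closed condition, so a given block is irregular with probability at least $1/32$. We show that almost every configuration is perfect, which is a contradiction.

The bounds $\cF\le\sum_xf_L(s(x))\le|\Gamma|f_L^*$ are asymptotically saturated. The second one shows that all stars are in $\mathfrak M$ almost surely, so no bond vanishes. The first one shows that the deficit in \eqref{eq:det}, divided by $|\Gamma|$, tends to zero in $L^1(d\omega)$. For $\omega>4$ this deficit converges to a power series in $\omega^{-2}$, which must then vanish. Hence
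\begin{equation}\label{eq:mom}
\mathsf E\,(h^{2n})_{00}=\mathsf E\,\av\big[(4Y_{s(0)})^n\big]\;,\qquad n\ge1\;.
\end{equation}

Take $n=2$, and write $(h^4)_{00}=\sum_y(h^2)_{0y}^2$. By translation invariance, the terms $y=0$ and $y=\pm2e_\mu$ already give the right side of \eqref{eq:mom}. So $(h^2)_{xy}=0$ whenever $x,y$ are opposite corners of a plaquette. If the bonds of the plaquette are $\phi_1,\dots,\phi_4$ in cyclic order, this means
\[
\phi_1\phi_2+\phi_3\phi_4=\phi_2\phi_3+\phi_4\phi_1=0\;.
\]
Thus the flux is $\pi$ and opposite bonds have equal moduli. We may write $\phi_{x,1}^2=A_{x_1}$ and $\phi_{x,2}^2=B_{x_2}$. The horizontal and vertical parts $h_1,h_2$ of $h$ anticommute, and $(h_1^{2j}h_2^{2l})_{00}=(h_1^{2j})_{00}(h_2^{2l})_{00}$.

Take now $n=3$, and expand $h^6=(h_1^2+h_2^2)^3$. We have
\[
(h_1^4)_{00}=(A_{-1}+A_0)^2+A_{-2}A_{-1}+A_0A_1\;,
\]
while $(h_2^2)_{00}$ is invariant under horizontal translations. So the term $h_1^4h_2^2$ contributes equally to both sides of \eqref{eq:mom}, and likewise $h_1^2h_2^4$. Counting closed walks gives
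\[
\mathsf E\,(h_1^6)_{00}=\mathsf E\big[2A_0^3+6A_0A_1(A_0+A_1)+6A_{-1}A_0A_1\big]\;.
\]
On the right side of \eqref{eq:mom}, the last term is replaced by $3A_0A_1(A_0+A_1)$. Subtracting, and adding the same computation for $h_2$, we find
\[
\mathsf E\big[A_0(A_1-A_{-1})^2+B_0(B_1-B_{-1})^2\big]=0\;.
\]
Hence $A$ and $B$ have period two.
\end{proof}

\subsection{Reflection positivity for the quantum gauge field}

Expanding in the electric term gives
\begin{equation}\label{eq:path}
e^{-tH}=\int d\nu(\sigma)\,|\sigma(t)\rangle\langle\sigma(0)|\otimes U(\sigma)\;,\qquad U(\sigma)=\mathcal T\exp\int_0^t\sum_b\sigma_b(t')K_b\,dt'\;.
\end{equation}
The integral runs over piecewise constant paths of eigenvalues of the $Z_b$, and each jump has weight $\varepsilon\,dt'$. Write $\Pi=2^{-|\Gamma|}\sum_{A\subset\Gamma}\prod_{x\in A}Q_x$. Then $\cZ$ is an integral over pairs $(A,\sigma)$ such that $\sigma(\beta)$ is the gauge transform of $\sigma(0)$ by $A$. We extend $\sigma$ to all times by this rule.

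The fermionic trace is the $N$-th power of a real number. For $H^\tw$ it is the $(N/2)$-th power of a real number. In both cases the weight is nonnegative. We write $\cZ[F]$ and $\cZ^\tw[F]$ for the integrals of a functional $F$, or of the indicator of an event, and $\E F=\cZ[F]/\cZ$. On gauge invariant functionals they are invariant under time translations, by cyclicity of the trace.

Keeping only the term $A=\emptyset$ gives $\cZ\ge2^{-|\Gamma|}\Tr e^{-\beta H}$, and the same for $H^\tw$. Trial states therefore need not satisfy Gauss' law. In particular,
\begin{equation}\label{eq:lower}
\cZ\ge2^{-|\Gamma|}e^{\beta N|\Gamma|f_L^*}\;.
\end{equation}

In the next lemma we allow real orthogonal matrices $\tau_b$ on the bonds. Given a cut through bonds, with reflection $\theta$, let $\cZ^l$ refer to the model obtained by reflecting the matrices of the left half and setting $\tau_b=1$ on the cut. Define $\cZ^r$ similarly.

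\begin{lemma}\label{lem:RP}
Let $F_l,F_r$ be bounded real functionals of the histories in $[0,\beta]$ of the bonds inside the left and the right half, respectively. Then
\[
\cZ^\tau[F_lF_r]^2\le\cZ^l[F_l\,\theta F_l]\;\cZ^r[F_r\,\theta F_r]\;,
\]
and both factors on the right are nonnegative.
\end{lemma}

\begin{proof}
Replace the qubit of each cut bond $b=\{x,\theta x\}$, with $x$ on the left, by two qubits subject to $X_b^lX_b^r=1$. In $H$ we put
\[
X_b=\tfrac12(X_b^l+X_b^r)\;,\qquad Z_b=(-1)^xZ_b^lZ_b^r\;,
\]
where $(-1)^x=(-1)^{x_1+x_2}$. In each $Q_y$ we use the copy of $X_b$ on the side of $y$.

Extend $\theta$ to the antilinear $*$-automorphism that exchanges mirror qubits and satisfies $\theta(c_{x,\alpha})=i(-1)^xc^*_{\theta x,\alpha}$. It maps the hopping term of an internal bond to that of the mirror bond. It maps $Q_x$ to $Q_{\theta x}$, because $N$ is even. On a cut bond,
\[
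Z_b\big(c_x^*\tau_bc_{\theta x}+\mathrm{h.c.}\big)=\sum_\alpha\Big(i\,Z_b^l(c_x^*\tau_b)_\alpha\,\theta(Z_b^lc^*_{x,\alpha})+i\,Z_b^l(c_x\tau_b)_\alpha\,\theta(Z_b^lc_{x,\alpha})\Big)\;.
\]
Each summand has the form $iA\theta(B)$, with $A,B$ odd operators on the left half.

Expand $e^{-\beta H}$ in a Dyson series in these terms, and expand the projector $\prod_b\frac12(1+X_b^lX_b^r)$. All coefficients are positive. For even $n$,
\[
\prod_{j=1}^n iA_j\theta(B_j)=A_1\cdots A_n\,\theta(B_1\cdots B_n)\;,
\]
and the terms with odd $n$ have zero trace. The remaining factors are even and belong to one half. They include the Gauss projectors and the path integrals over internal bonds, weighted with $F_l$ or $F_r$. The trace therefore factorizes, and
\[
\cZ^\tau[F_lF_r]=\int d\iota\ \mathsf a(\iota)\,\overline{\mathsf b(\iota)}\;,
\]
where $d\iota$ is a positive measure on the terms of the expansion, $\mathsf a$ depends on the left data and $\mathsf b$ on the right data.

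Resumming the expansion gives $\int|\mathsf a|^2d\iota=\cZ^l[F_l\theta F_l]$. Indeed the matrices $\tau_b$ on the cut then occur on both sides and cancel, by orthogonality. Similarly $\int|\mathsf b|^2d\iota=\cZ^r[F_r\theta F_r]$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\subsection{Chessboard estimates}

For $0<\delta\le1$ and a time interval $[t,t+\delta]$, define
\[
\bar\sigma_b(t)=\frac1\delta\int_t^{t+\delta}\sigma_b\;,\qquad j_b(t)=\frac{\#\{\text{jumps of }\sigma_b\text{ in }[t,t+\delta]\}}{\varepsilon\delta}\;.
\]
We omit $t$ when $t=0$. A bond \emph{deviates} if $|j_b-w(\bar\sigma_b)|>\eta$, where $0<\eta\le1/2$. Let $n_\eta(\sigma)$ be the number of deviating bonds. For a set $\mathcal A$ of paths on $[0,\delta]$, let $T_{\mathcal A}$ be the integral \eqref{eq:path} restricted to $\mathcal A$.

\begin{lemma}\label{lem:norm}
For every $\chi>0$ there is $C_{\chi,\eta}$ such that
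\[
\|T_{\mathcal A}\|\le C_{\chi,\eta}^{|\Gamma|}\exp\Big(\delta N\Big[\sup_{\sigma\in\mathcal A}\Big(\cF(\bar\sigma)-\frac{\lambda\eta^2}4n_\eta(\sigma)\Big)+C(\chi+\delta)|\Gamma|\Big]\Big)\;.
\]
\end{lemma}

\begin{proof}
For each flavour, $U(\sigma)$ is the second quantization of $V=\mathcal T\exp\int_0^\delta h(\sigma(t))dt$. Its norm is the product of the singular values of $V$ that exceed $1$. Since $\|h\|\le4$, we have $\|V-e^{\delta h(\bar\sigma)}\|\le C\delta^2$. Since $\Tr h=0$, it follows that
\begin{equation}\label{eq:U}
\|U(\sigma)\|\le\exp\big(\delta N[\tfrac12\Tr|h(\bar\sigma)|+C\delta|\Gamma|]\big)\;.
\end{equation}

For a single bond, $m\in\mathbb R$ and $r>0$,
\begin{equation}\label{eq:tilt}
\int d\nu\;e^{\varepsilon\delta(m\bar\sigma+j\log r)}\,|\sigma(\delta)\rangle\langle\sigma(0)|=e^{\varepsilon\delta(rX+mZ)}\;,
\end{equation}
which has norm $e^{\varepsilon\delta\sqrt{r^2+m^2}}$. Note that $\inf_m(\sqrt{r^2+m^2}-mu)=rw(u)$. By compactness, $[-1,1]$ splits into finitely many intervals $I$ with two properties. First, $u$ and $w(u)$ vary by at most $\chi$ on $I$. Second, for each $r\in\{1,1\pm\eta/2\}$ a single $m$ attains the infimum up to $\chi$ for all $u\in I$.

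Classify the paths of one bond by the interval containing $\bar\sigma$, and by whether the bond does not deviate, deviates upwards or deviates downwards. In the three cases take $r=1$, $1+\eta/2$, $1-\eta/2$, and dominate the indicator of the class by a multiple of the exponential in \eqref{eq:tilt}. For $0\le w\le1$,
\[
\Big(1\pm\frac\eta2\Big)w-(w\pm\eta)\log\Big(1\pm\frac\eta2\Big)\le w-\frac{\eta^2}4\;.
\]
So the nonnegative $2\times2$ matrix $\int_{\rm class}d\nu\,|\sigma(\delta)\rangle\langle\sigma(0)|$ has norm at most $e^{\varepsilon\delta(w(u)+C\chi)}$, for any $u\in I$. There is an extra factor $e^{-\varepsilon\delta\eta^2/4}$ if the bond deviates.

Now fix a class for every bond. The corresponding part of $T_{\mathcal A}$ has norm at most $\sup\|U(\sigma)\|$ times the product of the norms of these matrices. Within the classes, $\Tr|h(\bar\sigma)|$ varies by at most $C\chi|\Gamma|$. We conclude by \eqref{eq:U}, summing over the at most $C_{\chi,\eta}^{|\Gamma|}$ choices of classes.
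\end{proof}

A \emph{cell} is a block together with a time interval $[t,t+\delta]$. It is \emph{good} if the block is regular for $\bar\sigma(t)$ and none of its bonds deviates. Otherwise it is \emph{bad}. For $H^\tw$, regularity is defined with the twisted fluxes. A family of cells is \emph{aligned} if the blocks belong to one of the $16$ periodic tilings of $\Gamma$ and the times differ by multiples of $\delta$.

\begin{proposition}[Chessboard estimate]\label{prp:chess}
Let $\lambda\le3/5$ and $0<\eta<\phi_0/2$. There are $\delta_0,c_1,N_0,L_0,\beta_0>0$ with the following property. Let $N\ge N_0$, $L\ge L_0$, $\delta\in[\delta_0/2,\delta_0]$ and $\beta\in\delta\mathbb N$ with $\beta\ge\beta_0$. Then any $\ell$ distinct aligned cells satisfy
\[
\cZ[\text{all are bad}\,]\le e^{-c_1N\ell}\cZ\;,\qquad\cZ^\tw[\text{all are bad}\,]\le e^{-c_1N\ell}\cZ\;.
\]
\end{proposition}

\begin{proof}
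After a time translation, the times are multiples of $\delta$. We use the chessboard estimate of \cite{FILS}. It states that, for a measure that is reflection positive across all cuts of a tiling with an even number of blocks per side,
\begin{equation}\label{eq:FILS}
\cZ\Big[\prod_BF_B\Big]\le\prod_B\cZ[F_B^{\rm diss}]^{1/\#\text{blocks}}\;.
\end{equation}
Here $F_B\ge0$ depends on the block $B$, and $F_B^{\rm diss}$ is the product of its reflected copies over all blocks. Lemma \ref{lem:RP} supplies the hypothesis, and the number of blocks is $|\Gamma|/16$.

The same right side bounds $\cZ^\tw[\prod_BF_B]$. To see this, move both seams to cuts of the tiling. Apply Lemma \ref{lem:RP} across the first seam, and then across the second. This gives the geometric mean of four untwisted integrals, to each of which \eqref{eq:FILS} applies.

Let $F_B$ be the indicator that the prescribed cells over $B$ are bad, and let $\ell_B$ be their number. Let $\mathcal A$ be the event that all cells of the tiling over $[0,\delta]$ are bad. It is gauge invariant, so $T_{\mathcal A}$ commutes with $\Pi$. With $n=\beta/\delta$, the quantity $\cZ[F_B^{\rm diss}]$ is the trace of a product of $\ell_B$ factors $\Pi T_{\mathcal A}$ and $n-\ell_B$ factors $\Pi e^{-\delta H}$. H\"older's inequality for Schatten norms gives
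\begin{equation}\label{eq:holder}
\cZ[F_B^{\rm diss}]\le\cZ\,\Big(\frac{2^{(N+2)|\Gamma|/n}\,\|T_{\mathcal A}\|}{\cZ^{1/n}}\Big)^{\ell_B}\;.
\end{equation}

On $\mathcal A$ there are at least $|\Gamma|/32$ irregular blocks, or at least $|\Gamma|/32$ deviating bonds. By Lemmas \ref{lem:static} and \ref{lem:rigid}, the supremum in Lemma \ref{lem:norm} is at most $|\Gamma|(f_L^*-2c)$, for some $c>0$ and all large $L$. Choose $\chi$ and $\delta_0$ small, and then $N_0$ and $\beta_0$ large. By \eqref{eq:lower}, the bracket in \eqref{eq:holder} is then at most $e^{-c\delta N|\Gamma|}$. Inserting this in \eqref{eq:FILS} proves the claim, with $c_1=8c\delta_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\paragraph{The vison mass.} Take $\eta=\phi_0/4$, $\delta=\delta_0$, $\beta=n\delta$, and an integer $M>2/\phi_0$. For $t_i=i\delta/M$, let $s_b(i)$ be the sign of $\bar\sigma_b(t_i)$, which is almost surely nonzero. Consider the cubic lattice $\Gamma\times\mathbb Z_{nM}$. Call a spatial face \emph{frustrated} if the twisted flux of $s(i)$ through it is $+1$. Call a temporal face $(b,i)$ frustrated if $s_b(i)\ne s_b(i+1)$. Both notions are gauge invariant, hence periodic in time.

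Every cube has an even number of frustrated faces. By Section \ref{sec:twist}, every time slice contains an odd number of them. So the dual edges of the frustrated faces contain a self-avoiding cycle that winds around the time direction. Its length $\ell$ is at least $nM$. There are at most $|\Gamma|5^\ell$ such cycles of length $\ell$.

Associate with each face the block whose lower left corner is the base point of the face. If a spatial face is frustrated, its block is irregular at time $t_i$. Suppose that a temporal face $(b,i)$ is frustrated. Since
\[
|\bar\sigma_b(t_{i+1})-\bar\sigma_b(t_i)|\le2/M<\phi_0\;,
\]
we have $|\bar\sigma_b|<\phi_0/2$ at one of the two times, and the block is irregular at that time.

There are at most $2^\ell$ choices of these times, and each cell serves at most five faces. Each choice thus gives at least $\ell/5$ bad cells, and at least $\ell/(80M)$ of them are aligned. By positivity of the weights and Proposition \ref{prp:chess}, for $N$ large,
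\[
\cZ^\tw\le|\Gamma|\,\cZ\sum_{\ell\ge nM}10^\ell e^{-c_1N\ell/(80M)}\le2|\Gamma|\,\cZ\,\big(10^Me^{-c_1N/80}\big)^n\;.
\]
Letting $n\to\infty$, we obtain
\[
\Delta_{N,L}\ge\delta_0^{-1}\big(c_1N/80-M\log10\big)\;,
\]
which proves (a).

\paragraph{Jumps and the electric field.} Inserting $X_b$ in the trace adds a jump to the path. Hence the factorial moments of the numbers of jumps are integrals of imaginary-time correlations of the $\varepsilon X_b$. By H\"older's inequality, the correlations of the $X_b$ are bounded by $1$. So $\E j_b\le1$, and $\E j_b^4\le C$ once $\varepsilon\delta\ge1$.

Set $J_\mu=|\Gamma|^{-1}\sum_x(-1)^{x_\mu}j_{x,\mu}$ and $G_\mu(t)=\langle e^{tH}O_\mu e^{-tH}O_\mu\rangle_\beta$. The same observation gives
\begin{equation}\label{eq:J}
\Big|\E J_\mu^2-\frac1{\delta^2}\int_0^\delta\!\!\int_0^\delta G_\mu(|t-t'|)\,dt\,dt'\Big|\le\frac1{\varepsilon\delta|\Gamma|}\;.
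\end{equation}
The function $G_\mu$ is convex on $[0,\beta]$ and equals $\langle O_\mu^2\rangle_\beta$ at both ends. Therefore $G_\mu(t)\le\langle O_\mu^2\rangle_\beta$, and it suffices to bound $\E[J_1^2+J_2^2]$ from below.

\paragraph{Dimer order.} Let $\lambda_c<\lambda\le3/5$. For a perfect configuration, let $d_\mu$ be the modulus of the bonds $(x,\mu)$ with $x_\mu$ even, minus the modulus of those with $x_\mu$ odd. By Proposition \ref{prp:var}(ii) and compactness, $\big||d_1|-|d_2|\big|\ge\kappa$ for some $\kappa>0$. The \emph{label} of the configuration is $(\mu,\operatorname{sign}d_\mu)$, where $\mu$ is the index of the larger $|d_\mu|$.

Choose $\eta<\phi_0/2$ so small that $8\eta<\kappa$ and $\eta+\sqrt{2\eta}\le\kappa^2/8$. Given $\beta\ge\beta_0$, choose $\delta\in[\delta_0/2,\delta_0]$ with $\beta\in\delta\mathbb N$. Let $\mathcal C_x$ be the cell over $[0,\delta]$ whose block has lower left corner $x-e_1-e_2$.

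Two perfect configurations whose moduli agree within $2\eta$ on a star have the same label. So a good cell has a well defined label. Two good cells $\mathcal C_x$ and $\mathcal C_{x+e_\mu}$ share a star, and hence have the same label.

Suppose that $\mathcal C_0$ and $\mathcal C_x$ are not joined by a nearest-neighbour path of good cells. Then there is a set of $\ell\ge1$ bad cells, connected through edges or diagonals, which lies within distance $\ell$ of $0$ or of $x$, or else has $\ell\ge L/2$. There are at most $C^\ell$ such sets, and each contains at least $\ell/16$ aligned cells. Let $\mathcal G_x$ be the event that $\mathcal C_0$ and $\mathcal C_x$ are good and have the same label. Proposition \ref{prp:chess} gives, uniformly in $x$,
\[
\mathbb P(\mathcal G_x^c)\le\sum_{\ell\ge1}\big(Ce^{-c_1N/16}\big)^\ell=:\zeta\;,
\]
and $\zeta\to0$ as $N\to\infty$.

Write $J_\mu=|\Gamma|^{-1}\sum_xD_\mu(x)$, where $D_\mu(x)=\frac12(-1)^{x_\mu}(j_{x,\mu}-j_{x-e_\mu,\mu})$. In a good cell, $j_b$ is within $\eta+\sqrt{2\eta}$ of the value of $w$ on the perfect configuration. Also $|w(a)-w(a')|\ge|a-a'|^2/2$ for $a,a'\in[0,1]$. So if $\mathcal C_x$ is good with label $(\mu,\varsigma)$, then
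\[
-\varsigma D_\mu(x)\ge\kappa^2/8\;.
\]
Let $(\mu,\varsigma)$ now be the label of $\mathcal C_0$, defined arbitrarily if that cell is bad. Using the Cauchy--Schwarz inequality on $\mathcal G_x^c$,
\[
\E\big[|J_1|+|J_2|\big]\ge\frac1{|\Gamma|}\sum_x\E[-\varsigma D_\mu(x)]\ge\frac{\kappa^2}8(1-\zeta)-C\sqrt\zeta\;.
\]
For $N$ large the right side is at least $\kappa^2/16$. Together with \eqref{eq:J}, this proves (b) for all finite $\beta\ge\beta_0$, and hence also for $\beta=\infty$. \qed

\section{Proof of Proposition \ref{prp:ends}}\label{sec:ends}

\paragraph{Weak electric field.} Choose $\lambda_0\le3/5$ so that Proposition \ref{prp:var}(iii) applies, and fix a small $\eta$. In a good cell, $|j_b-w(u)|\le\eta+\sqrt{2\eta}$. A cell is bad with probability at most $e^{-c_1N}$, and $\E j_b^4\le C$. Since the constant $w(u)$ drops out of $J_\mu$,
\[
\E J_\mu^2\le\max_b\E\big(j_b-w(u)\big)^2\le C\eta+Ce^{-c_1N/2}\;.
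\]
By convexity,
\[
G_\mu(t)\ge\langle O_\mu^2\rangle_\beta-\frac t2\big\langle[O_\mu,[H,O_\mu]]\big\rangle_\beta\;,
\]
and the double commutator has norm at most $CN/|\Gamma|$. Insert these bounds in \eqref{eq:J}. Letting $\beta\to\infty$, $L\to\infty$, $N\to\infty$ and $\eta\to0$, in this order, proves (a).

\paragraph{Strong electric field.} Apply Lemma \ref{lem:norm} to the set of all paths, for which $T_{\mathcal A}=e^{-\delta H}$. Since $\chi$ and $\delta$ are arbitrary, Lemma \ref{lem:static} gives, for every $\lambda$ and $L$,
\begin{equation}\label{eq:E}
\liminf_{N\to\infty}E/N\ge-|\Gamma|f_L^*\;.
\end{equation}
Let $\lambda\ge2$, and let $s$ maximize $f_L$. By Proposition \ref{prp:var}(iv), $\phi^s$ vanishes on every second column of horizontal bonds and on every second row of vertical bonds. Place the two seams on such bonds. The product state associated with $\phi^s$ is then insensitive to the twist, so $E^\tw\le-N|\Gamma|f_L^*$. On the other hand, two applications of Lemma \ref{lem:RP} give $\cZ^\tw\le\cZ$, so $\Delta_{N,L}\ge0$. Together with \eqref{eq:E}, this proves (b). \qed

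\begin{remark}\label{rem:stiff}
Let $\lambda\le3/5$, and let $E'$ be the ground state energy with the seam $\tau^3$ alone. This twist changes the boundary condition of half of the flavours, and traps no vison. Let $s$ maximize $f_L$, and use the product state associated with $\phi^s$. By \eqref{eq:E}, $\limsup_N(E'-E)/N$ is at most $|\Gamma|$ times the difference of two Riemann sums of $\sqrt{Y_s}$.

For large $L$ the entries of $s$ are bounded below, so $Y_s(k)\ge c|k-(\pi,\pi)|^2$. The Fourier coefficients of $\sqrt{Y_s}$ are then $O(|x|^{-3})$. Poisson summation gives $\limsup_N(E'-E)/N\le C/L$, in contrast with Theorem \ref{thm:main}(a).
\end{remark}

\appendix
\section{Proof of Proposition \ref{prp:var}}\label{app}

\paragraph{Variables.} With the pair $(a,a')$ we associate
\[
p=\frac{a^2+a'^2}2,\quad q=aa',\quad g=\frac{w(a)+w(a')}2,\quad r=w(a)w(a'),\quad\rho=1+r,\quad\psi=\frac\rho{gr}\;.
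\]
An index $i=1,2$ refers to $(a,a')$ or to $(b,b')$. We call a direction \emph{dimerized} if its two entries differ, that is if $p_i>q_i$. We have
\[
Y=Y_1+Y_2\;,\qquad Y_i=\tfrac12(p_i+q_i\cos k_i)\;,\qquad f=\av\sqrt Y+\lambda(g_1+g_2)\;,
\]
and
\begin{equation}\label{eq:id}
r^2=1-2p+q^2,\qquad4g^2=2-2p+2r,\qquad\rho^2=q^2+4g^2,\qquad p=\rho-2g^2\;.
\end{equation}
It follows that $\partial g/\partial p=-\psi/4$ at fixed $q$. The function $\psi$ is strictly increasing in $a$ and in $a'$. It is decreasing in $q$ at fixed $p$, so
\begin{equation}\label{eq:psi}
\psi\le2(1-2p)^{-1/2}\qquad\text{if }2p<1\;,
\end{equation}
with equality when $q=0$.

Consider a maximizer. Its entries are smaller than $1$, since $w$ has infinite slope at $1$. Put $m=\av Y^{-1/2}$. Varying $p_i$ at fixed $q_i$ gives
\begin{equation}\label{eq:EL}
m\le\lambda\psi_i\;,\qquad\text{with equality if direction $i$ is dimerized.}
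\end{equation}
Rescaling $(a,a')$, and using the convexity of $u\mapsto u/\sqrt{1-u}$, gives
\begin{equation}\label{eq:scale}
\av[Y_1Y^{-1/2}]=\frac\lambda2\Big(\frac{a^2}{w(a)}+\frac{a'^2}{w(a')}\Big)\ge\frac{\lambda p_1}{\sqrt{1-p_1}}\;,
\end{equation}
and similarly in the second direction.

\paragraph{The uniform point.} On the set $a=a'$, $b=b'$, the function $f$ is symmetric and strictly concave in $(a^2,b^2)$. Its only maximizer there is $(u,u,u,u)$, where $u$ maximizes $I_+u+2\lambda w(u)$. Thus
\[
u=I_+(I_+^2+4\lambda^2)^{-1/2}\;,\qquad m=I_-/u\;,\qquad\psi=\frac{1+w(u)^2}{w(u)^3}\;.
\]
Substitution shows that \eqref{eq:EL} holds at this point if and only if $\lambda\le\lambda_c$.

We check that $\lambda_c<3/5$. Put $\xi_\pm=(k_1\pm k_2)/2$. Then
\begin{equation}\label{eq:CS}
\mathsf C:=\tfrac12(\cos k_1+\cos k_2)=\cos\xi_+\cos\xi_-\;,\qquad\mathsf S:=\tfrac12(\cos k_1-\cos k_2)=-\sin\xi_+\sin\xi_-\;,
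\end{equation}
and in averages we may treat $\xi_\pm$ as independent and uniform. Let $\alpha_n=4^{-n}\binom{2n}n$ and $t_n=\alpha_{2n}\alpha_n^2$. The binomial series gives
\[
I_-=1+\sum_{n\ge1}t_n\;,\qquad I_+=1-\sum_{n\ge1}\frac{t_n}{4n-1}\;.
\]
Here $t_1=3/32$, $t_2=315/8192$ and $t_3=5775/262144$. Wallis' inequality $\alpha_n\ge(\pi(n+\frac12))^{-1/2}$ yields
\[
\sum_{n\ge4}t_n\ge\frac1{\sqrt2\,\pi^{3/2}}\int_4^\infty\big(x+\tfrac12\big)^{-3/2}dx>0.1197\;.
\]
Hence $I_->1.2739$ and $I_+<0.9613$, so that $\lambda_c^2<0.356<9/25$.

\paragraph{Proof of (i).} Suppose that $b=b'=0$. Then $\psi_2=2$, while Jensen's inequality gives $m\ge(p_1/2)^{-1/2}\ge\sqrt2>2\lambda$. This contradicts \eqref{eq:EL}. The same applies to the first direction. By symmetry, it remains to exclude $b'=0<b$, with $p_1>0$.

Put $v=w(b)$. Then \eqref{eq:EL} gives $m=2\lambda/v$. Write
\[
Y=\frac y4(1+x\cos k_1)\;,\qquad y=2p_1+b^2\;,\qquad x=2q_1/y\;.
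\]
From $2/v\le\psi_1$ and \eqref{eq:psi} we get $b^2\le2p_1$. Since $Y^{-1/2}$ is a decreasing function of $Y_1$, we have $\av[Y_1Y^{-1/2}]\le mp_1/2$. So \eqref{eq:scale} gives $p_1\le b^2$. Together with $q_1\le p_1$, these bounds imply
\[
x\le2/3\;,\qquad b^2\le\vartheta y\;,\qquad\text{where }\vartheta=\min(1/2,1-x)\;.
\]
Jensen's inequality $m\ge2y^{-1/2}$ reads $v\le\lambda\sqrt y$. As $b^2+v^2=1$, we obtain $y\ge(\vartheta+\lambda^2)^{-1}$.

Now turn on $b'$. The change of $f$ is
\[
\frac{b'^2}8\Big(m-\frac{b^2}8\av Y^{-3/2}-2\lambda\Big)+o(b'^2)\;.
\]
Maximality and $2\lambda=mv$ therefore require $\av Y^{-3/2}\ge8m/(1+v)$. It follows that
\begin{equation}\label{eq:Rlow}
R(x):=\frac{\av(1+x\cos k_1)^{-3/2}}{\av(1+x\cos k_1)^{-1/2}}\ge\frac{2y}{1+\lambda\sqrt y}\ge\frac2{\vartheta+\lambda^2+\lambda\sqrt{\vartheta+\lambda^2}}\ge\frac2{0.72+1.5\,\vartheta}\;.
\end{equation}
In the last step we used $\lambda\sqrt{\vartheta+\lambda^2}\le\lambda^2+\vartheta/2$ and $\lambda\le3/5$.

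The identity $P_{-3/2}=P_{1/2}$ for Legendre functions, in Laplace's integral representation, states that
\[
\av(1+x\cos k_1)^{-3/2}=(1-x^2)^{-1}\av(1+x\cos k_1)^{1/2}\;.
\]
Truncating the two binomial series, we get, for $x\le2/3$,
\[
R(x)\le\frac{1-x^2/16}{(1+3x^2/16)(1-x^2)}\le\frac{1-2x^2/9}{1-x^2}\;.
\]
For $x\le1/2$ this is at most $34/27<2/1.47$, which contradicts \eqref{eq:Rlow}. For $1/2\le x\le2/3$, consider
\[
(1-2x^2/9)(2.22-1.5x)-2(1-x^2)\;.
\]
This polynomial is convex on the interval. It is smaller than $-0.1$ at $x=1/2$ and smaller than $-0.01$ at $x=2/3$. So it is negative throughout, which again contradicts \eqref{eq:Rlow}.

\paragraph{Proof of (ii).} Suppose that $|a-a'|=|b-b'|$. This number is not zero, because the uniform point violates \eqref{eq:EL} for $\lambda>\lambda_c$. So both directions are dimerized, and $\psi_1=\psi_2$. By the monotonicity of $\psi$, we may assume $(a,a')=(b,b')$, with $0<a'<a<1$.

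We drop the indices. Then $Y=p+q\mathsf C>0$, and $(g,q)$ are local coordinates in each direction. Perturb them by $\pm z(\gamma,1)$, with opposite signs in the two directions. The sum $g_1+g_2$ does not change. By \eqref{eq:id}, $Y$ becomes
\[
Y+z\mathsf S+\tfrac12z^2\mathsf h+O(z^3)\;,\qquad\mathsf h=\frac{4(g-q\gamma)^2}{\rho^3}-4\gamma^2\;.
\]
The best choice of $\gamma$ gives $\mathsf h=4g^2/(\rho^3-q^2)$. The change of $f$ is
\begin{equation}\label{eq:second}
\frac{z^2}8\Big(2m\mathsf h-\av[\mathsf S^2Y^{-3/2}]\Big)+O(z^3)\;.
\end{equation}

By \eqref{eq:CS} and the binomial series,
\[
m=p^{-1/2}\sum_{n\ge0}t_n\Big(\frac qp\Big)^{2n},\qquad\av[\mathsf S^2Y^{-3/2}]=p^{-3/2}\sum_{n\ge0}\frac{4n+1}{4(n+1)^2}\,t_n\Big(\frac qp\Big)^{2n}\le\frac{5m}{16p}\;.
\]
Next, $p^{-1/2}\le m=\lambda\psi$ and \eqref{eq:psi} give $p\ge(2+4\lambda^2)^{-1}>0.29$. Finally, $\rho^3-q^2=4g^2\rho+q^2r$, and we have $r\le1-p$, $r\le g^2$ and $q\le p\le1$. Therefore
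\[
2p\,\mathsf h=\frac{2p}{\rho+q^2r/(4g^2)}\ge\frac{2p}{2-3p/4}>0.32>\frac5{16}\;.
\]
So \eqref{eq:second} is positive for small $z\ne0$, which contradicts maximality.

\paragraph{Proof of (iii).} The function $\av\sqrt Y$ is even and convex in each entry, and strictly increasing in it on $[0,1]$. Hence the maximizers of $f$ converge to $(1,1,1,1)$ as $\lambda\to0$. Near that point $m$ is bounded above, and the left side of \eqref{eq:scale} is bounded below. So $\min(w(a),w(a'))\le C\lambda$, and
\[
\lambda\psi_1\ge\frac\lambda{r_1}\ge\frac1{C\max(w(a),w(a'))}\longrightarrow\infty\;.
\]
The same holds for $\psi_2$. By \eqref{eq:EL}, no direction is dimerized when $\lambda$ is small, and only the uniform point remains.

\paragraph{Proof of (iv).} For $L\ge8$ we have $\av_L\cos k_i=0$ and $\av_L\cos^2k_i=1/2$. Let $\bar p=(p_1+p_2)/2=\av_LY$. The relation \eqref{eq:scale} also holds for $\av_L$. Summing it over both directions gives $2\lambda\bar p\le\av_L\sqrt Y\le\sqrt{\bar p}$. Thus $\bar p\le(2\lambda)^{-2}$ and $2p_i\le1/4$.

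Replace $q_1,q_2$ by zero, keeping $p_1,p_2$ fixed. For $|x|\le1$ one has $\sqrt{1+x}\le1+x/2-x^2/12$. So $\av_L\sqrt Y$ increases by at least
\[
\frac{q_1^2+q_2^2}{96\,\bar p^{3/2}}\ge\frac{\lambda^3}{12}(q_1^2+q_2^2)\;.
\]
By \eqref{eq:id}, $\partial g/\partial(q^2)=1/(8gr)$, which is at most $1/6$ when $2p\le1/4$. So $\lambda(g_1+g_2)$ decreases by at most $\lambda(q_1^2+q_2^2)/6$. For $\lambda\ge2$ the gain exceeds the loss, unless $q_1=q_2=0$. \qed

\begin{thebibliography}{99}
\bibitem{AM} I. Affleck, J. B. Marston, Phys. Rev. B \textbf{37}, 3774 (1988).
\bibitem{AG} F. F. Assaad, T. Grover, Phys. Rev. X \textbf{6}, 041049 (2016).
\bibitem{BGP1} S. Bachmann, L. Goller, M. Porta, \emph{Anyons in the $\pi$-flux phase of fermionic matter coupled to a $\mathbb Z_2$-gauge field}, arXiv:2508.21502.
\bibitem{BGP2} S. Bachmann, L. Goller, M. Porta, \emph{Emergent anyons in a weakly interacting gauged Chern insulator}, arXiv:2611.14658.
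\bibitem{BCC} M. Biskup, L. Chayes, N. Crawford, J. Stat. Phys. \textbf{122}, 1139 (2006).
\bibitem{CSU} A. Cherman, S. Sen, M. \"Unsal, M. L. Wagman, L. G. Yaffe, Phys. Rev. Lett. \textbf{119}, 222001 (2017).
\bibitem{DK} T. Dombre, G. Kotliar, Phys. Rev. B \textbf{39}, 855 (1989).
\bibitem{FL} R. L. Frank, E. H. Lieb, Phys. Rev. Lett. \textbf{107}, 066801 (2011).
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb, B. Simon, Commun. Math. Phys. \textbf{62}, 1 (1978).
\bibitem{GASVW} S. Gazit, F. F. Assaad, S. Sachdev, A. Vishwanath, C. Wang, Proc. Natl. Acad. Sci. USA \textbf{115}, E6987 (2018).
\bibitem{GRV} S. Gazit, M. Randeria, A. Vishwanath, Nature Phys. \textbf{13}, 484 (2017).
\bibitem{GP} L. Goller, M. Porta, \emph{Stability of the $\pi$-flux phase for $\mathbb Z_2$ lattice gauge theory coupled to fermionic matter}, arXiv:2501.10065.
\bibitem{tH} G. 't Hooft, Nucl. Phys. B \textbf{153}, 141 (1979).
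\bibitem{JP} A. Jaffe, F. L. Pedrocchi, Ann. Henri Poincar\'e \textbf{16}, 189 (2015).
\bibitem{Lieb} E. H. Lieb, Phys. Rev. Lett. \textbf{73}, 2158 (1994).
\bibitem{LN} E. H. Lieb, B. Nachtergaele, Phys. Rev. B \textbf{51}, 4777 (1995).
\bibitem{MN} N. Macris, B. Nachtergaele, J. Stat. Phys. \textbf{85}, 745 (1996).
\bibitem{OS} K. Osterwalder, E. Seiler, Ann. Phys. \textbf{110}, 440 (1978).
\bibitem{SF1} T. Senthil, M. P. A. Fisher, Phys. Rev. B \textbf{62}, 7850 (2000).
\bibitem{SF2} T. Senthil, M. P. A. Fisher, Phys. Rev. Lett. \textbf{86}, 292 (2001).
\end{thebibliography}

\end{document}
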